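\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{motivation}{Motivation}
\newtheorem*{summary}{Summary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\DHc}{\mathrm{DH}_{\mathrm c}}
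\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}

\title{A universal property of mixed Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider enhanced six-functor formalisms on complex schemes that lie over constructible sheaves and have mixed Hodge structures as stalks. We show that such a formalism embeds in M.~Saito's derived category of mixed Hodge modules if and only if its stalks vary holomorphically and its local monodromy is quasi-unipotent. The embedding is unique and fully faithful. Griffiths transversality, polarizability, admissibility, weights and the t-structure are all consequences of the six functors. Without holomorphy, there is no final formalism.
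\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Historical background}

B.~Drew listed eight properties that a theory of constructible coefficients for mixed Hodge theory should have \cite[Desiderata~1.1]{Drew}. It should
(1)~compute absolute Hodge cohomology,
(2)~have the six functors,
(3)~map conservatively to constructible sheaves,
(4)~consist of complexes of mixed Hodge structures over the point,
(5)~have weights,
(6)~receive a realization of motives,
(7)~have a perverse t-structure, and
(8)~have compatible weights and t-structure.
His main theorem is the existence of an $\infty$-categorically enhanced theory, the motivic Hodge modules $\DHc$, with properties (1) through (6).

S.~Tubach then enhanced M.~Saito's categories $\cM(X)=\Db(\mathrm{MHM}(X))$ \cite{Saito90} and constructed their motivic realization \cite{TubachA}. He also identified $\DHc$ with the part of $\cM$ of geometric origin \cite{TubachB}. Thus both $\DHc$ and $\cM$ have all eight properties. These results have been extended to stacks \cite{TubachB} and to integral coefficients \cite{RT}.

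\subsection*{The converse problem}

The results just recalled produce examples. We ask what \emph{all} the theories are. The comparison of \cite{TubachB} starts from the universal property of motives, so it concerns objects generated by motives and constant Hodge structures. An abstract theory can contain other objects. The stalks of such an object are mixed Hodge structures, but the axioms do not say that they form a variation, that there is a flat polarization, or that anything is controlled at infinity. Saito's axiomatics of mixed sheaves \cite{Saito06} takes the abelian categories, the weights and semisimplicity as given, and derives the six functors from them. We go in the opposite direction, and arrive at mixed Hodge modules.

\subsection*{Main results}

We keep only Desiderata (2), (3) and (4), in enhanced form.

\begin{defn}\label{def:theory}
A \emph{theory} consists of the following data:
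\begin{enumerate}
\item[(a)] an essentially small, idempotent-complete coefficient system $\cD$ over $\C$ in the sense of \cite[\S5]{Drew}, with its six functors;
\item[(b)] a conservative morphism of coefficient systems $\omega:\cD\to\Db_{\mathrm c}((-)^{\mathrm{an}},\Q)$ that commutes with the six functors; and
\item[(c)] a symmetric monoidal lift of $\omega_{\pt}$ to a fully faithful exact functor $\chi:\cD(\pt)\to\Db(\MHS)$ such that, for each separated $\pi:X\to\pt$ and each $r$, the object $H^r(\chi\pi_*\one)$ is isomorphic to Deligne's mixed Hodge structure $H^r(X,\Q)$.
\end{enumerate}
The isomorphisms in (c) need not be natural. A \emph{morphism of theories} is a morphism of coefficient systems $\Phi:\cD\to\cD'$ with an equivalence $\omega'\Phi\simeq\omega$ and a lift of that equivalence, over the point, to $\chi'\Phi\simeq\chi$.
\end{defn}

For $M\in\cD(X)$, the stalk of $\cH^n(\omega M)$ at $x$ carries the mixed Hodge structure $H^n(\chi x^*M)$.

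\begin{defn}
A theory is \emph{holomorphic} if, whenever $S$ is smooth, $M\in\cD(S)$ and $\cH^0(\omega M)$ is locally constant, the weight filtration of the stalks is locally constant and the Hodge filtration varies holomorphically. It is \emph{quasi-unipotent} if, when $S$ is a curve, these local systems have quasi-unipotent monodromy at the punctures.
\end{defn}

Saito's categories form a holomorphic, quasi-unipotent theory $\cM$ \cite{Saito90,Saito00,TubachA}.

\begin{thm}\label{main}
A theory $\cD$ admits a morphism to $\cM$ if and only if it is holomorphic and quasi-unipotent. In that case:
\begin{enumerate}
\item the space of morphisms $\cD\to\cM$ is contractible;
\item the morphism is fully faithful and commutes with the six functors, and its image is stable under perverse truncation and under subquotients of mixed Hodge modules; and
\item $\cD$ satisfies all eight desiderata.
\end{enumerate}
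Up to equivalence, the holomorphic, quasi-unipotent theories form a partially ordered set with least element $\DHc$ and greatest element $\cM$.
\end{thm}

\begin{proof}
A morphism of theories preserves the mixed Hodge structures on stalks, so the conditions are necessary. The rest is Theorem~\ref{embedding} and Corollary~\ref{desiderata}.
\end{proof}

One might hope that $\cM$ is final with no analytic hypothesis at all. This is false.

\begin{thm}\label{wild}
There is a quasi-unipotent theory $\cM^\sigma$, satisfying all eight desiderata, such that no theory receives morphisms from both $\cM$ and $\cM^\sigma$. In particular, $\cM^\sigma$ is not holomorphic, and there is no final theory.
\end{thm}

This is proved in Section~\ref{sec:wild}.

Two geometric arguments underlie Theorem~\ref{main}. The first twists a local system by a Kummer sheaf, as in Katz's middle convolution \cite{Katz}, and lets branch points collide with finite monodromy, as in \cite{DM}. Holomorphy across the collisions forces polarizability and transversality. The second realizes an arbitrary extension as a specialization of a normal function on a family of hypersurfaces. The method of Green and Nori \cite{Green,Nori93} shows that this normal function is rigid, and that forces admissibility.

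\subsection*{Remaining questions}

Quasi-unipotence is not used before Section~\ref{sec:adm}. By Theorem~\ref{variation} and Borel's lemma \cite[4.5]{Schmid}, it is automatic for a holomorphic theory whose local systems admit lattices. We do not classify holomorphic theories without it, and we do not know whether ``holomorphic'' can be weakened to ``continuous''.

\subsection*{Notation and conventions}

\textbf{Schemes:} Schemes are of finite type over $\C$, varieties are reduced and quasi-projective, points are closed, and sheaves live on the associated analytic spaces. The space of $n$ distinct ordered points of $X$ is $\Conf_n(X)$.

\smallskip\noindent
\textbf{Hodge theory:} $\MHS$ is the category of graded-polarizable mixed Hodge $\Q$-structures. It has cohomological dimension one \cite{Beilinson86}. A \emph{Hodge class} is an element of $\Hom_{\MHS}(\Q,-)$. For local systems $V,E,\dots$, we write $\mathcal V,\mathcal E,\dots$ for the associated flat holomorphic bundles.

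\smallskip\noindent
\textbf{Homology:} For smooth $p$, the left adjoint $p_\sharp$ of $p^*$ commutes with base change. The stalks of $p_\sharp$ of a local system compute the homology of the fibers.

\section{Hodge sheaves}
\setcounter{thm}{-1}

\begin{notation}
We fix a theory $\cD$. Unless we say otherwise, mixed Hodge structures on cohomology groups and stalks are those supplied by $\cD$.
\end{notation}

\begin{motivation}
Morphisms in $\cD$ can be computed over the point. We record what this implies, and how holomorphy controls limits with trivial monodromy.
\end{motivation}

\begin{defn}
A \emph{Hodge sheaf} on $X$ is a constructible sheaf of $\Q$-vector spaces with a graded-polarizable mixed Hodge structure on each stalk. Morphisms are maps of sheaves that respect these structures. Hodge sheaves form an abelian tensor category $\HS(X)$.

Each $M\in\cD(X)$ has cohomology Hodge sheaves $\cH^n(M)$. They commute with pullback, and satisfy the K\"unneth formula and the long exact sequence. Their vanishing defines full subcategories $\cD^{\le n}(X)$, $\cD^{\ge n}(X)$ and $\cA(X)=\cD^{\le0}(X)\cap\cD^{\ge0}(X)$. We call $M$ \emph{lisse} if each $\cH^n(M)$ is locally constant. For $\pi:X\to\pt$, we set
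\[
\bH^i(M,N)=H^i(\chi\pi_*\underline{\Hom}(M,N)),\qquad H^i(X,N)=\bH^i(\one,N).
\]
The first is a mixed Hodge structure on $\Hom(\omega M,\omega N[i])$, compatible with composition and pullback.
\end{defn}

\begin{lemma}\label{formal}
Let $M,N\in\cD(X)$.
\begin{enumerate}
\item There is an exact sequence
\[
0\to\Ext^1_{\MHS}(\Q,\bH^{-1}(M,N))\to\Hom(M,N)\to\Hom_{\MHS}(\Q,\bH^0(M,N))\to0.
\]
Each idempotent Hodge class in $\bH^0(M,M)$ comes from a direct summand of $M$.
\item If $M\in\cD^{\le0}(X)$ and $N\in\cD^{\ge0}(X)$, then $\Hom(M,N)=\Hom_{\HS(X)}(\cH^0M,\cH^0N)$. If, moreover, $X$ is connected and $M,N$ are lisse, then a map of local systems $\cH^0M\to\cH^0N$ that respects the mixed Hodge structures at one point does so everywhere.
\item For $V\in\cA(X)$, there is a \emph{universal extension} in $\cA(X)$ of the constant object $H^1(X,V)$ by $V$. Its connecting map $H^1(X,V)\to H^1(X,V)$ is the identity.
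\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(M,N)=\Hom(\Q,\chi\pi_*\underline{\Hom}(M,N))$, which gives the sequence. For $M=N$, the product of two elements of its left-hand term factors through a complex in degrees $\le-2$, so it vanishes. Idempotents therefore lift, and they split by hypothesis.

Consider Claim (2). Here $\bH^{-1}(M,N)=0$, and $\bH^0(M,N)$ is the finite-dimensional space of sheaf maps $\cH^0M\to\cH^0N$. Evaluation at a suitable finite set of points is an injective morphism of mixed Hodge structures, so it detects Hodge classes. In the lisse connected case, any one point suffices.

Consider Claim (3). Objects of $\Db(\MHS)$ are sums of their shifted cohomology objects, so $H=H^1(X,V)$ belongs to $\cD(\pt)$. By Claim (1), the Hodge class $\mathrm{id}\in\Hom(H,H)=\bH^0(\pi^*H,V[1])$ lifts to a morphism $\pi^*H\to V[1]$. Take its fiber.
\end{proof}

\begin{rmk}[Limits]\label{limits}
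Suppose that $\cD$ is holomorphic. Let $j:S^\circ\to S$ be a dense open immersion of smooth varieties, and let $N\in\cD^{\ge0}(S^\circ)$. If $\cH^0(N)$ extends to a local system on $S$, then this extension is $\cH^0(j_*N)$. The mixed Hodge structures therefore extend holomorphically over $S$. We call their values on $S\setminus S^\circ$ the \emph{limit structures}. They are determined by continuity.

If $N=j^*N'$, then the unit map $\cH^0(N')\to\cH^0(j_*N)$ is a morphism of Hodge sheaves. When $N'$ is a shift of $p_\sharp$ of a lisse object, this map transports compact cycles from a fiber of $p$ to the nearby fibers.
\end{rmk}

\section{Colliding branch points}
\setcounter{thm}{-1}

\begin{notation}
We fix a holomorphic theory $\cD$, a dense open $X\subseteq\mathbb A^1$ with coordinate $z$, and a lisse object $M\in\cD^{\ge0}(X)$. We set $V=\cH^0(M)$.
\end{notation}

\begin{motivation}
The twisted homology of a cyclic cover of $X$ depends holomorphically on the branch points. When some of them collide at $x$, it acquires a direct summand built from $V_x$. Different collisions are linked by a single holomorphic family, and this constrains $V$.
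\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Lemma~\ref{collision} describes the collisions.
\item Proposition~\ref{polar} uses double covers with three branch points to polarize $V$.
\item Proposition~\ref{transversal} uses quintic covers with four branch points to prove transversality.
\end{itemize}
\end{summary}

\begin{defn}\label{def:W}
Let $(d,n)$ be $(2,3)$ or $(5,4)$. For $u\in\Conf_n(X)$, consider the $\mu_d$-cover $y^d=\prod_i(z-u_i)$ of $\mathbb A^1\setminus u$. Let $L$ be the complement of the constants in the direct image of $\one$. Its stalks are of type $(0,0)$. We set
\[
\W_u=H_1(X\setminus u,V\otimes L).
\]
Affine curves have no homology in degree $2$. Hence $\W$ is $\cH^0$ of the lisse object $p_\sharp(M\otimes L)[-1]$ of $\cD^{\ge0}(\Conf_n(X))$, where $p$ is the family of curves $X\setminus u$.

Let $\Delta\subset X$ be a smoothly embedded closed disc containing the $u_i$, $i\in I$, in its interior and missing the other $u_i$. Suppose that $d\nmid\#I$. Then $V\otimes L$ has no homology on $\partial\Delta$, and Mayer--Vietoris gives
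\begin{equation}\label{inout}
\W_u=(V(\Delta)\otimes H^\Delta)\oplus\W^{\out},\qquad H^\Delta=H_1(\Delta\setminus u,L),
\end{equation}
where $\W^\out$ is spanned by the cycles outside $\Delta$. This decomposition is flat as long as no $u_i$ crosses $\partial\Delta$.
\end{defn}

\begin{lemma}\label{collision}
Suppose that $d\nmid\#I$. Put $u_i=x+s^da_i$ for $i\in I$, where the $a_i\in\C$ are distinct, and where $x$ and the $u_j$, $j\notin I$, are distinct points of $X$. Let $\Delta$ be a small disc about $x$. Then $\W$ has trivial monodromy around $s=0$, and \eqref{inout} is a direct sum of limit structures. Moreover:
\begin{enumerate}
\item the first summand is the tensor product of $V_x$ with a mixed Hodge structure on $H^\Delta$ that varies holomorphically with $a$ and satisfies $F^{-1}=H^\Delta_\C$ and $F^1=0$;
\item if $(d,\#I)=(2,3)$, then $H^\Delta$ is isomorphic to $H_1$ of the elliptic curve $y^2=\prod(w-a_i)$; and
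\item the limit structure on $\W^\out$ is independent of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Remark~\ref{limits} to two smooth extensions of the family across $s=0$. The curves $X\setminus u$ and their covers make sense at $s=0$, where they do not depend on $a$. Their twisted homology maps isomorphically onto $\W^\out$. This gives Claim (3).

Next substitute $z=x+s^dw$ and $y=s^{\#I}y'$. The cover becomes
\[
y'^d=\prod_{i\in I}(w-a_i)\prod_{j\notin I}(x+s^dw-u_j),\qquad y'\ne0,\quad x+s^dw\in X.
\]
At $s=0$, this is a cyclic cover of $\mathbb A^1\setminus a$ that maps to the point $x$. Its twisted homology $V_x\otimes H_1(\mathbb A^1\setminus a,L)$ maps isomorphically onto the first summand. Claims (1) and (2) follow from Definition~\ref{def:theory}(c), applied to this cover and its smooth compactification. Both summands consist of cycles coming from $s=0$, so the monodromy is trivial.
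\end{proof}

\begin{prop}\label{polar}
Each $P=\gr^W_kV$ admits a flat polarization.
\end{prop}

\begin{proof}
Take $(d,n)=(2,3)$ and $G=\gr^W_{k-1}\W$. On the universal cover of $\Conf_3(X)$, the locus where a given flat rational bilinear form is a morphism $G\otimes G\to\Q(1-k)$ is closed and analytic. Choose a point outside those of these countably many loci that are proper, and a polarization $Q$ of $G$ there. Then $Q$ is a morphism everywhere. It is nondegenerate, so by continuity it is a polarization everywhere, and also at the limits of Lemma~\ref{collision}. We regard $Q$ as a form on $G_u$ for a base point $u$. It polarizes the Hodge structures transported to $u$ along all paths.

Let $\Delta$ be any disc containing $u$ in its interior. Move the three points within $\Delta$ and let them collide at $x$. The limit structure is $(P_x\otimes H^\Delta)\oplus G^\out$. When $a$ varies, only the Hodge structure of the plane $H^\Delta$ changes. Its period is holomorphic and nonconstant, so it covers an open subset of a half-plane. Write $h_a$ for the associated action of the unit circle. Then $(1\otimes h_a(\zeta)h_{a'}(\zeta)^{-1})\oplus1$ preserves $Q$ for all $a,a'$ and $|\zeta|=1$. The differences of the generators of the $h_a$ span $\mathfrak{sl}_2$, so $Q$ is invariant under $\mathrm{SL}(H^\Delta)$. The two summands are thus orthogonal, and on the first we have
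\[
Q=q_\Delta\otimes\langle\ ,\ \rangle,
\]
where $\langle\ ,\ \rangle$ is the intersection form and $q_\Delta$ is a flat form on $P|_\Delta$. Up to sign, $q_\Delta$ polarizes $P_x$ for each interior point $x$.

Let $\gamma$ be a simple arc joining two of the $u_i$ and avoiding the third. Its preimage in the branched double cover is a cycle $[\gamma]$. It defines a map $\iota:V(\gamma)\to\W_u$, $v\mapsto v\otimes[\gamma]$, and an intersection map $\kappa:\W_u\to V(\gamma)$. For $\Delta\supset\gamma\cup u$, the map $\kappa$ vanishes on $\W^\out$, and it is the surjection $1\otimes\langle[\gamma],-\rangle$ on the other summand. On graded pieces, we get
\[
Q(\iota v,\xi)=q_\Delta(v,\kappa\xi)\qquad(v\in P(\gamma),\ \xi\in G_u).
\]
Hence $q_\gamma=q_\Delta|_\gamma$ is independent of $\Delta$.

A simple closed curve through $u$ consists of three such arcs, and any two of them lie in a common disc. The forms $q_\gamma$ therefore glue along the curve. Now take $u$ on a short segment. The simple closed curves containing this segment generate $\pi_1(X)$, so the form on the segment extends to a flat form $q$ on $X$. After a change of sign, $q$ is a polarization on a nonempty open set, hence everywhere by analytic continuation and nondegeneracy.
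\end{proof}

For $a\in\Conf_4(\C)$, let $H_a$ be the $\mu_5$-eigenspace of the complex cohomology of $y^5=\prod(z-a_i)$, $y\neq0$, that contains the forms
\[
\eta(\xi)=y^2\sum_i\xi_i\frac{dz}{z-a_i},\qquad \xi\in K=\Big\{\xi\in\C^4:\sum\xi_i=0\Big\}.
\]
This is the hypergeometric local system with five exponents $2/5$ of \cite{DM}. No exponent is an integer, so $\eta:K\to H_a$ is an isomorphism \cite{ESV}. The analogous statement holds after merging two or three of the $a_i$. Poincar\'e duality identifies $H_a$ with an eigenspace of $H_1(\mathbb A^1\setminus a,L_\C)$. The periods of $\eta(\xi)$ are flat coordinates on $H$. The part of $H$ that lies in $H^\Delta_\C$ is defined by the vanishing of the periods over cycles outside $\Delta$.

\begin{lemma}\label{noA}
Let $c\in\C$, and let $A:\Conf_4(\C)\to\End(K)$ be holomorphic and homogeneous of degree one. Consider all paths of the form
\[
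a_i=b+\eps\tilde a_i\ \ (i\in I),\qquad a_j\ne b\text{ constant}\ \ (j\notin I),\qquad \#I\in\{2,3\},
\]
and let $\Delta$ be a small disc about $b$. Suppose that, along each such path, the matrix of $A$ in a flat frame of $H$ has a limit as $\eps\to0$, and that this limit acts on $H\cap H^\Delta_\C$ as the scalar $cb$. Then $c=0$.
\end{lemma}

\begin{proof}
First let $a_i=b+\eps$ and $a_j=b$. The period over $[a_j,a_i]$ is $\eps^{4/5}$ times a holomorphic function of $\eps$. For $\xi=e_i-e_j$, the value of this function at $0$ is a nonzero multiple of $\mathrm B(\frac25,\frac25)$. The two outer periods are holomorphic in $\eps$, and their common kernel at $\eps=0$ is $\C(e_i-e_j)$. The period matrix is thus $\mathrm{diag}(\eps^{4/5},1,1)\,g(\eps)$, where $g$ is holomorphic and invertible, and $g(0)$ sends $e_i-e_j$ to the first coordinate axis.

By hypothesis, the entries of $gAg^{-1}$ are $O(|\eps|^{-4/5})$. They are single-valued, so they are holomorphic at $0$. The hypothesis also shows that the first column tends to $(cb,0,0)$. Hence $A$ extends across the hyperplanes $a_i=a_j$ outside codimension two, and
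\[
A(e_i-e_j)=ca_i(e_i-e_j)\quad\text{on }a_i=a_j.
\]
By Hartogs' theorem and homogeneity, $A$ is linear in $a$.

Write $a\xi=(a_i\xi_i)_i$. The map $\xi\mapsto c\,a\xi-A\xi$ sends $e_i-e_j$ to $(a_i-a_j)\beta_{ij}$ for a constant $\beta_{ij}\in\C^4$. The relations $(e_i-e_j)+(e_j-e_k)=e_i-e_k$ force all the $\beta_{ij}$ to equal one vector $\beta$. Since $A$ takes values in $K$, we find
\begin{equation}\label{formA}
A\xi=c\,a\xi-\Big(\sum a_i\xi_i\Big)\beta,\qquad \sum\beta_i=c.
\end{equation}

Now let $a=(\eps,-\eps,0,1)$, and let $\xi$ be bounded. The two inner periods of $\eta(\xi)$ are $O(|\eps|^{6/5})$. The outer period is taken over a Pochhammer contour around the cluster and the point $1$. On this contour, up to a constant factor,
\[
\eta(\xi)=z^{6/5}(1-z)^{2/5}\Big(\frac{\xi_4}{z(z-1)}+\frac{\eps(\xi_1-\xi_2)}{z^2}+O(\eps^2)\Big)dz.
\]
As $\mathrm B(\frac15,\frac75)=2\,\mathrm B(\frac65,\frac25)$, the outer period is a fixed nonzero multiple of
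\[
o(\xi)=\xi_4-2\eps(\xi_1-\xi_2)+O(\eps^2).
\]
For $\xi=(1,-1,-4\eps,4\eps)$, all three periods are therefore $O(|\eps|^{6/5})$. By hypothesis, the same holds for $A\xi$. But \eqref{formA} gives $A\xi=\eps\big(c(1,1,0,4)-6\beta\big)$, so
\[
o(A\xi)=(4c-6\beta_4)\eps+O(\eps^2).
\]
Thus $\beta_4=2c/3$. Permuting the indices gives $\beta_i=2c/3$ for each $i$. Then $c=\sum\beta_i=8c/3$, and $c=0$.
\end{proof}

\begin{prop}\label{transversal}
We have $\nabla F^p\mathcal V\subseteq\Omega^1_X\otimes F^{p-1}\mathcal V$ for each $p$.
\end{prop}

\begin{proof}
We work at a point of $X$, which we may take to be $0$, and trivialize $V$ on a small disc $\Delta_0$ about it. Let $v(z)$ be a holomorphic section of $F^p$, and $\ell$ a linear form on $V_{0,\C}$ that vanishes on $F^{p-1}V_0$. We must show that $c=\ell(v'(0))$ is zero.

Take $(d,n)=(5,4)$, and replace $\W$ by the complex eigenspace corresponding to $H$. The group $\mu_5$ acts by morphisms of Hodge sheaves, so this is compatible with $F$. Put $u=ta$ with $t=s^5$ small. After rescaling, \eqref{inout} reads
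\[
\W=(V_0\otimes H_a)\oplus O,
\]
with $O$ constant. By Lemma~\ref{collision}, at $s=0$ we have
\begin{equation}\label{sandwich}
F^{p-1}\W=E_0\oplus F^{p-1}O,\qquad F^pV_0\otimes H_a\subseteq E_0\subseteq F^{p-1}V_0\otimes H_a,
\end{equation}
and $F^{p-1}O$ is independent of $a$. Fix a complement $O'$ to $F^{p-1}O$ in $O$. Let $E$ be the projection to $V_0\otimes H_a$ of
\[
F^{p-1}\W\cap\big((V_0\otimes H_a)\oplus O'\big).
\]
Near $s=0$, this intersection is transverse and projects injectively. So $E$ is a holomorphic subbundle extending $E_0$. Multiplying $s$ by a fifth root of unity changes the identification $H_u\simeq H_a$ by a scalar. Hence $E=E(t,a)$ is holomorphic in $t$.

For $h\in H_a$, choose a holomorphic section $e(t)$ of $E(t,a)$ with $e(0)=v(0)\otimes h$, and set
\[
A(a)h=(\ell\otimes1)\,e'(0).
\]
Two choices of $e$ differ by $t$ times a section of $E$, and $\ell\otimes1$ kills $E_0$. So $A$ is a well-defined holomorphic endomorphism of $H\otimes\cO$ on $\Conf_4(\C)$. In the frame $K$, rescaling acts by scalars and $E(t,\lambda a)=E(\lambda t,a)$. Thus $A$ is homogeneous of degree one.

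Consider a path $a(\eps)$ as in Lemma~\ref{noA}, and put $\eps=r^5$. By Lemma~\ref{collision}, $\W$ has trivial monodromy around both axes of the $(s,r)$-plane. By Remark~\ref{limits}, its Hodge filtration is holomorphic near the origin, and \eqref{sandwich} holds at the origin by continuity. Hence $E$, and with it $A$, extends holomorphically to $r=0$ in a flat frame of $H$.

On $r=0$, $s\ne0$, the points $u_i$, $i\in I$, have collided at $tb$. For $h\in H\cap H^\Delta_\C$, Lemma~\ref{collision} shows that $v(tb)\otimes h$ lies in $F^{p-1}\W$, hence in $E$. Using this section as $e(t)$, we get $Ah=cb\,h$ at $r=0$. Lemma~\ref{noA} now gives $c=0$.
\end{proof}

\begin{thm}\label{variation}
Let $S$ be a smooth connected variety and $N\in\cD^{\ge0}(S)$ a lisse object. Then $\cH^0(N)$ is a graded-polarizable variation of mixed Hodge structure.
\end{thm}

\begin{proof}
Suppose first that $S$ is a curve. Transversality and polarizations extend from a dense open subset by continuity. So we may assume that there is a finite \'etale map $f:S\to X\subseteq\mathbb A^1$. Then $\cH^0(N)$ embeds in $f^*\cH^0(f_\sharp N)$, and Propositions~\ref{polar} and~\ref{transversal} apply.

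In general, each tangent vector is tangent to a smooth curve, which gives transversality. Choose a smooth curve through a very general point whose fundamental group surjects onto that of $S$. A polarization of a graded piece on this curve extends to a flat form on $S$. As in the proof of Proposition~\ref{polar}, it is a polarization everywhere.
\end{proof}

\section{Truncation}
\setcounter{thm}{-1}

\begin{notation}
We fix a holomorphic theory $\cD$.
\end{notation}

\begin{motivation}
Polarizability makes determinants essentially trivial. Chevalley's device of recovering a subspace from its top exterior power then produces both subobjects and truncations.
\end{motivation}

\begin{lemma}\label{wedge}
Let $S$ be a smooth connected variety, $M\in\cD^{\ge0}(S)$ a lisse object, and $V'\subseteq\cH^0(M)$ a locally constant Hodge subsheaf of rank $r$. For some $k$, there is a morphism
\[
\phi:M\to\textstyle\bigwedge^{r+1}M\otimes\bigwedge^rM(k)
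\]
whose kernel on $\bigoplus_n\cH^n(M)$ is $V'$.
\end{lemma}

\begin{proof}
Exterior powers exist because $\cD(S)$ is $\Q$-linear and idempotent complete. By Theorem~\ref{variation}, $(\det V')^{\otimes2}\simeq\Q(-k)$ for some $k$. By Lemma~\ref{formal}(2), this line defines a morphism $\one\to(\bigwedge^rM)^{\otimes2}(k)$. Tensor with $M$ and take the wedge product of the first two factors. On stalks, we get $\xi\mapsto(\xi\wedge\delta)\otimes\delta$, where $\delta$ spans $\det V'$. The kernel of this map is $V'$.
\end{proof}

\begin{prop}\label{tstructure}
Each $\cD(X)$ has a standard and a perverse t-structure for which $\omega$ is t-exact. The standard heart is $\cA(X)$. On a smooth variety, each locally constant Hodge subsheaf of a lisse object of $\cA$ comes from $\cA$.
\end{prop}

\begin{proof}
For both t-structures, orthogonality follows from Lemma~\ref{formal}(1). We must lift the truncation triangles.

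Let $M\in\cD^{\ge0}(S)$ be lisse, with $S$ a smooth connected variety, and put $V=\cH^0(M)$. Suppose that $\cH^i(M)=0$ for $0<i<b$, where $b\ge1$. Apply Lemma~\ref{wedge} to $V'=V$. Since $\bigwedge^{r+1}V=0$, the target of $\phi$ lies in $\cD^{\ge b}(S)$. So $\fib(\phi)\to M$ is an isomorphism on $\cH^0$, and $\fib(\phi)$ has no other cohomology in degrees $\le b$.

Iterating, we find $M'\to M$ inducing an isomorphism on $\cH^0$, where $M'$ is lisse and its other cohomology lies in degrees $>2\dim S$. For reasons of cohomological dimension, $\omega M'=V\oplus K$ with no nonzero maps between $V$ and $K$ in either direction. The projector onto $V$ is a central idempotent of the finite-dimensional algebra $\bH^0(M',M')$. The Mumford--Tate group is connected and acts by algebra automorphisms, so this idempotent is a Hodge class. The resulting summand of $M'$ lifts $\tau^{\le0}\omega M$. By induction on the amplitude, all truncations of lisse objects exist.

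For general $M\in\cD(X)$, we may assume that $X$ is reduced. Choose a nonempty smooth connected affine open $j:U\to X$ on which $M$ is lisse, with complement $i$. By Noetherian induction, we may form
\[
M'=\fib(M\to j_*\tau^{>0}j^*M),\qquad M''=\fib(M'\to i_*\tau^{>0}i^*M').
\]
Then $\omega M''=\tau^{\le0}\omega M$ by \cite[1.4.10]{BBD}. The same formulas work for perverse truncation, which on $U$ is a shift of standard truncation.

The last assertion follows by taking the kernel of $\phi$ in $\cA$.
\end{proof}

\begin{cor}[Nori, Tubach]\label{derived}
For each variety $X$, the functor $\Db(\cA(X))\to\cD(X)$ is an equivalence.
\end{cor}

\begin{proof}
Adapting \cite{Nori02}, Tubach proves this in \cite[\S2]{TubachA} for any $\Q$-linear enhanced six-functor formalism with the following properties: it has a conservative Betti realization commuting with the six functors, it has a compatible perverse t-structure, and the assertion holds over the point. The last property holds here because $\Hom(M,N[i])=0$ for $M,N\in\cA(\pt)$ and $i\ge2$.
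\end{proof}

\section{Admissibility}\label{sec:adm}
\setcounter{thm}{-1}

\begin{notation}
We fix a holomorphic, quasi-unipotent theory $\cD$. A \emph{variation} is a graded-polarizable variation of mixed Hodge $\Q$-structure on a smooth variety, with quasi-unipotent local monodromy. A \emph{$\cD$-variation} is a lisse object of $\cA$ on a smooth variety. By the previous sections, $\cD$-variations are variations, and they are stable under pullbacks, tensor products, duals and subquotients.
\end{notation}

\begin{motivation}
An extension of variations may have an essential singularity at infinity. The extension of $\Q$ by $\Q(1)$ on $\mathbb A^1$ with class $e^z$ is an example. We show that this cannot happen in $\cD$.
\end{motivation}

\begin{summary}\leavevmode
\begin{itemize}
\item Proposition~\ref{relmon} constructs relative monodromy filtrations.
\item Lemma~\ref{regular} turns the extension of the Hodge filtration into a cohomological condition.
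\item Lemmas~\ref{nori} and~\ref{rigid} check this condition on a family of hypersurfaces, and Theorem~\ref{admissible} deduces it in general.
\end{itemize}
\end{summary}

Let $V$ be a variation with unipotent monodromy $\exp N$ at a puncture of a curve, and let $\bar{\mathcal V}$ be Deligne's canonical extension. The conditions of \cite{SZ} are:
\begin{enumerate}
\item[(A1)] the monodromy filtration of $N$ relative to $W$ exists; and
\item[(A2)] $F$ extends to $\bar{\mathcal V}$ with $\gr_F\gr^W\bar{\mathcal V}$ locally free.
\end{enumerate}
They are insensitive to ramified base change. \emph{Admissibility} is defined by imposing them along punctured discs, and it can be checked in codimension one on the boundary \cite[4.5.2]{Kashiwara}. Pure variations are admissible \cite{Schmid}. The $\cM$-variations are exactly the admissible ones \cite[3.27]{Saito90}.

\begin{prop}\label{relmon}
Each $\cD$-variation on a curve satisfies \textup{(A1)}.
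\end{prop}

\begin{proof}
Let $c$ be a puncture, and $j$ the open immersion that fills it in. We first show that, if $V$ is pure of weight $w$, then $(R^0j_*V)_c$ has weights $\le w+1$. After shrinking the curve and pushing forward along a finite map, we may assume that the curve is $X\subseteq\mathbb A^1$ and that $c\in\mathbb A^1$.

Use Definition~\ref{def:W} with $(d,n)=(2,3)$. The curve $X$ retracts onto a graph whose vertices are the $u_i$ and whose edges $\gamma$ have distinct endpoints. The branched double cover retracts onto the preimage of this graph, so the classes $v\otimes[\gamma]$ span $\W_u$. Each of them lies in $V(\Delta)\otimes H^\Delta$ for a disc $\Delta$ containing $u$. By Lemma~\ref{collision} and local constancy of $W$, the weights of $\W_u$ are $\le w-1$. Its dual $H^1(X\setminus u,V^\vee\otimes L)$ has weights $\ge1-w$. This dual surjects onto $(R^1j_*V^\vee)_c\otimes L_c$, because $(X\cup c)\setminus u$ is affine. The cup product
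\begin{equation}\label{cup}
(R^0j_*V)_c\otimes(R^1j_*V^\vee)_c\to(R^1j_*\Q)_c\simeq\Q(-1)
\end{equation}
is a perfect pairing of mixed Hodge structures, and the bound follows.

The rest is Deligne's argument \cite[1.8]{WeilII}. Applying the bound to $V^{\otimes n}$ for large $n$ improves it to $w$. Now assume that the monodromy is unipotent, and shrink the curve so that a local parameter $t$ at $c$ is a unit. Let $\mathcal K$ be the pullback by $t$ of the universal extension of $\Q(-1)$ by $\Q$ on $\mathbb G_m$. Following \cite{Beilinson87}, set
\[
\psi V=\varinjlim_n\,\big(R^0j_*(V\otimes\Sym^n\mathcal K)\big)_c.
\]
The underlying vector space is the nearby fiber. So $\psi$ is an exact tensor functor from $\cD$-variations that are unipotent at $c$ to $\MHS$. The derivations $\Sym^n\mathcal K\to\Sym^{n-1}\mathcal K(-1)$ induce, up to sign, a morphism $N:\psi V\to\psi V(-1)$ with kernel $(R^0j_*V)_c$.

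For $V$ pure of weight $w$, decompose $\gr^W\psi V$ into homogeneous Jordan strings. The tensor square of a string with weights centered at $a$ contains a nonzero vector of weight $2a$ killed by $N$. The bound for $V\otimes V$ gives $a\le w$, and duality gives $a=w$. For mixed $V$, the weight filtration of $\psi V$ thus induces on each $\psi\gr^W_wV$ the monodromy filtration centered at $w$. It is therefore the relative monodromy filtration.
\end{proof}

\begin{defn}
For a variation $V$ on $S$, set
\[
\K(V)=\mathbb H^1\big(S^{\mathrm{an}},\ F^0\mathcal V\to\Omega^1_S\otimes F^{-1}\mathcal V\to\Omega^2_S\otimes F^{-2}\mathcal V\to\cdots\big).
\]
Short exact sequences of variations give long exact sequences in hypercohomology. In particular, an extension $E$ of $\Q$ by $V$ has a class $c(E)=\partial(1)\in\K(V)$. If $V$ is admissible, we call a class in $\K(V)$ \emph{regular} if it is killed by some monomorphism from $V$ to an admissible variation. A \emph{filtered map} is a flat $\C$-linear map that preserves $F$.
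\end{defn}

\begin{lemma}\label{regular}
Let $V$ be admissible.
\begin{enumerate}
\item Regular classes form a subspace of $\K(V)$. They are preserved by pullbacks and by filtered maps of admissible variations, and they are detected by monomorphisms.
\item If $V'\subseteq V$ is a subvariation and $c\in\K(V)$ has regular image in $\K(V/V')$, then $c$ is the sum of a regular class and a class coming from $\K(V')$.
\item If $S$ is a curve, $E$ is an extension of $\Q$ by $V$ and $c(E)$ is regular, then near each puncture, after a ramified base change, $1$ lifts to a section of $F^0\mathcal E$ that extends to $\bar{\mathcal E}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here we use the mixed Hodge structures of $\cM$. Stability under sums and morphisms follows by forming pushouts. The assertions on pullbacks and monomorphisms are clear. A filtered map $f:V\to V_1$ is an element of $F^0H$, where $H=H^0(S,\Hom(V,V_1))$. If $c$ dies in $U\supseteq V$, then $f\otimes c\in\K(H\otimes V)$ dies in $H\otimes U$. Applying the evaluation morphism proves Claim (1).

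Consider Claim (2). Write $[c]\in H^1(S,V_\C)$ for the underlying class, and $c''$ for the image of $c$ in $\K(V'')$, where $V''=V/V'$. We have $c''=\partial\sigma$ with $\sigma\in F^0H^0(S,U/V'')$ for some admissible $U\supseteq V''$. So $[c'']\in F^0$, and by strictness $[c'']$ is the image of some $\xi\in F^0H^1(S,V)$. The universal extension gives a regular class with underlying class $\xi$. Subtracting it from $c$, we may assume that $[c'']=0$. Then $\sigma$ lifts to $H^0(S,U)$, hence to $F^0H^0(S,U)$ by strictness. So $c''=0$.

Consider Claim (3). Suppose that $c(E)$ dies in $U\supseteq V$. In the pushout of $E$ along $V\to U$, the section $1$ lifts to a flat section $\sigma$ of $F^0$. Near the puncture, lift the image of $\sigma$ in $U/V$ to a section $\sigma'$ of $F^0\bar{\mathcal U}$. Then $\sigma-\sigma'$ is the required section.
\end{proof}

\begin{notation}\label{hyper}
Let $V$ be an admissible $\cD$-variation with unipotent local monodromy on a connected affine curve $X$, and let $\bar X$ be the smooth compactification. Choose $C\ge0$ with $\gr_F^iV=0$ for $|i|>C$, and set
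\[
k=3C+2,\qquad Q=\PP^k\times\PP^k,\qquad Z=\bar X\times Q,\qquad\partial Z=(\bar X\setminus X)\times Q.
\]
Embed $Z$ in some $\PP^r$ by the product of a very ample bundle on $\bar X$ with $\cO_Q(1,1)$. Let $\Sigma$ be the space of forms of degree $e\gg0$ on $\PP^r$. Let $S'\subseteq\Sigma$ be the open set of forms that cut out a smooth hypersurface on $\partial Z$. Let $S\subseteq S'$ be the complement of the discriminant of $Z$. Write $\bar Y\subset Z\times S$ for the universal hypersurface, and $Y_s=\bar Y_s\setminus\partial Z$.

For a local system $E$ on $X$, we have local systems on $S$ with fibers
\[
R(E)_s=H^{2k}(Y_s,E)(k),\qquad \tilde R(E)_s=H^{2k+1}(X\times Q,Y_s;E)(k).
\]
If $E$ is a $\cD$-variation, they are $\cD$-variations. If $E$ is admissible, they underlie admissible variations $R_{\cM}(E)$ and $\tilde R_{\cM}(E)$. We do not yet know that the two structures agree.
\end{notation}

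The next lemma is Nori's computation \cite{Nori93}, with coefficients.

\begin{lemma}\label{nori}
If $P=\gr^W_wV$ and $p\ge-2C$, then $\K(\tilde R_{\cM}(P)(p))=0$.
\end{lemma}

\begin{proof}
Let $\pi:Z\times S\to S$ be the projection, and $q=p+k\ge C+2$. Consider the analytic logarithmic de Rham complex with terms
\[
J^a=\Omega^a_{Z\times S}(\log(\partial Z+\bar Y))(-\bar Y)\otimes F^{q-a}\bar{\mathcal P}.
\]
These vanish for $a\le1$. We claim that $R^b\pi_*J^a=0$ for $a\le2k+2$ and $b\le2k$.

Let $\mathcal N=\ker(\Sigma\otimes\cO_{\PP^r}\to\cO(e))$. The hypersurface $\bar Y$ is open in the total space of $\mathcal N|_Z$. So $\Omega^1_{Z\times S}(\log(\partial Z+\bar Y))$ has a filtration with graded pieces $\Omega^1_Z(\log\partial Z)$, $\cO$ and $\mathcal N^\vee$, and $\cO(-\bar Y)=\cO(-e)$. Hence $J^a$ is filtered by pullbacks of bundles $\mathcal G\otimes\bigwedge^i\mathcal N^\vee(-e)$ on $Z$. Here $i\le2k+2$, and $\mathcal G$ belongs to a finite list independent of $e$. As $\dim Z=2k+1$, Serre duality reduces the claim to
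\[
\textstyle H^{>0}\big(Z,\ \omega_Z\otimes\mathcal G^\vee\otimes\bigwedge^i\mathcal N(e)\big)=0.
\]
The defining sequence shows that $\mathcal N$ is $1$-regular. Tensoring with $\bigwedge^i\mathcal N$ thus raises Castelnuovo--Mumford regularity by at most $i$ \cite[1.8.9, 1.8.10]{Lazarsfeld}. This proves the claim for $e\gg0$. We conclude that $R^n\pi_*J^\bullet=0$ for $n\le2k+2$.

Let $\mathcal R^b$ be the filtered flat bundle with fibers $H^b(X\times Q,Y_s;P)$. Logarithmic de Rham complexes compute its Hodge filtration, and their Hodge spectral sequences degenerate: apply \cite[3.11, 2.14]{Saito90} to $Z$ and $\bar Y_s$, and use strictness. Filtering $J^\bullet$ by differentials from $S$ therefore gives a spectral sequence
\[
E_1^{a,b}=\Omega^a_S\otimes F^{q-a}\mathcal R^b\ \Longrightarrow\ R^{a+b}\pi_*J^\bullet,\qquad d_1=\nabla.
\]
Artin's vanishing theorem for compactly supported cohomology on the affine variety $Z\setminus\bar Y_s$ gives $\mathcal R^b=0$ for $b\le2k$. So $E_2^{0,2k+1}$ and $E_2^{1,2k+1}$ inject into the abutment, and they vanish. The complex defining $\K(\tilde R_{\cM}(P)(p))$ thus has no cohomology sheaves in degrees $0$ and $1$.
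\end{proof}

The discriminant of $Z$ is irreducible, and its general member has a single ordinary double point. Let $\tau\in\pi_1(S)$ be a loop around it at such a member.

\begin{lemma}\label{rigid}
Let $G$ be a pure subquotient of the $\cD$-variation $R(V)$ such that $\tau$ acts nontrivially on each irreducible constituent of $G$. Then each class in $\K(G)$ is regular.
\end{lemma}

\begin{proof}
Let $f_0\in\Sigma$ have its double point at $z_0\in X\times Q$, above $x\in X$. Consider the family $f_0-\rho^2g$, where $g(z_0)\ne0$. Since $\dim Y_s$ is even, the Picard--Lefschetz formula shows that $\tau$ acts on $R(V)$ as an involution. Evaluation on the vanishing cycle identifies $R(V)/R(V)^\tau$ with $V_x$.

We claim that this identifies the limit structure at $\rho=0$ with the given structure on $V_x$, both for $\cD$ and for $\cM$. In the deformation to the normal cone of $z_0$, with parameter $\rho$, the equation $f_0/\rho^2=g$ defines a smooth extension of our family over $\rho=0$. The special fiber lies above $x$. It is an affine quadric of dimension $2k$, whose middle homology $\Q(k)$ is spanned by the vanishing cycle. The claim follows by applying Remark~\ref{limits} to homology in degree $2k$ with coefficients in $V^\vee$, and dualizing. The same holds for each $P=\gr^W_wV$.

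By \cite[1.12, 1.13]{Deligne87}, the complexification of a pure variation is a direct sum of polarizable complex variations with irreducible monodromy. The Hodge filtration on such a summand is determined by the local system up to a shift. Let $\mathbb I$ be a summand of $G_\C$. As a local system, it is a constituent of $R(P)_\C$ for some $P=\gr^W_wV$. The variation $R_{\cM}(P)$ has weights $\ge w$, and by the claim $\tau$ acts trivially on its quotient by $W_w$. So $\mathbb I$ occurs in the sum $G'$ of the isotypic components of $W_wR_{\cM}(P)$ on which $\tau\ne1$.

Thus $\mathbb I$ has two Hodge filtrations, one from $G$ and one from $G'$. By the claim, both induce filtrations on the nonzero limit space $\mathbb I/\mathbb I^\tau$ with jumps in $[-C,C]$. They therefore differ by a shift of at most $2C$. Hence the identity of $G_\C$ is a sum of filtered maps that factor through variations $G'(p)$ with $|p|\le2C$.

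The kernel of $R_{\cM}(P)\to\tilde R_{\cM}(P)$ is constant, so $G'$ embeds in $\tilde R_{\cM}(P)$. By Lemma~\ref{nori}, each class in $\K(G'(p))$ is regular. Now apply Lemma~\ref{regular}(1).
\end{proof}

\begin{thm}\label{admissible}
Each $\cD$-variation is admissible.
\end{thm}

\begin{proof}
We argue by induction on the difference $m$ between the highest and lowest weights, on all smooth varieties at once. The case $m=0$ is known. Let $E_0$ be a $\cD$-variation with $m>0$, let $G_0$ be its top graded piece, and let $V_0=\ker(E_0\to G_0)$.

\emph{Step 1: reduction to a class on a curve.} The preimage $E$ of $\Q\cdot\mathrm{id}$ in $\Hom(G_0,E_0)$ is an extension of $\Q$ by $V=\Hom(G_0,V_0)$. The variation $V$ has weights in $[-m,-1]$, so it is admissible. Work near a smooth point of the boundary, after making the monodromy unipotent. The difference between a lift of $1$ to $F^0\mathcal E$ and a lift to $\bar{\mathcal E}$ is a holomorphic section of $\mathcal V/F^0$. If it extends to $\bar{\mathcal V}/F^0$, then $\bar{\mathcal E}_0\simeq\bar{\mathcal V}_0\oplus\bar{\mathcal G}_0$ compatibly with $F$ and $W$, and (A2) holds. The vanishing of its negative Laurent coefficients can be tested on transversal algebraic curves.

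By Proposition~\ref{relmon} and Lemma~\ref{regular}(3), we may thus assume that $V$ is as in Notation~\ref{hyper}. It suffices to find a nonconstant map of curves $x:T\to X$ such that $x^*c(E)$ is regular.

\emph{Step 2: a normal function on $S$.} Let $h_1,h_2$ be the hyperplane classes of $Q$, let $\Lambda=\PP^k\times\{*\}\subset Q$, and set
\[
\nu=\sum_i(-1)^ih_1^{k-i}h_2^i.
\]
Then $\nu$ restricts to the generator of $H^{2k}(\Lambda)$, and $(h_1+h_2)\nu=0$. It defines a nonzero morphism $\Q\to R(\Q)$, since $H^{2k}(Q)(k)$ is of type $(0,0)$.

The obstruction to lifting $\nu$ to $R(E)_s$ is $[E]\cup\nu\in H^{2k+1}(Y_s,V)$. The Gysin map from this group to $H^{2k+3}(X\times Q,V)$ is injective, because $(X\times Q)\setminus Y_s$ is affine of dimension $2k+1$. It sends the obstruction to $[E]\cup\nu\cup e(h_1+h_2)=0$. So the preimage $E'$ of $\Q\nu$ in $R(E)$ is an extension of $\Q$ by a quotient of $R(V)$.

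By polarizability, $\gr^W_0E'\to\Q$ has a section. Let $E''$ be the preimage of its image in $W_0E'/W_{-m-1}E'$. This $\cD$-variation is an extension of $\Q$ by a subquotient $V''$ of $R(V)$ with weights in $[-m,-1]$. Put $G=W_{-m}V''$. By induction, $V''$ and $E''/G$ are admissible. In particular, $c(E''/G)$ is regular, as it dies in $E''/G$.

Write $G=G_1\oplus G_2$, where $G_2$ is the sum of the isotypic components on which $\tau=1$ and $G_1$ is the sum of the others. By Lemmas~\ref{regular}(2) and~\ref{rigid}, there is a class $c_2\in\K(G_2)$ with
\begin{equation}\label{c2}
c(E'')\equiv c_2\quad\text{modulo regular classes in }\K(V'').
\end{equation}

\emph{Step 3: specialization.} Since $2\dim\Lambda<\dim Z$ and $e\gg0$, Bertini's theorem gives $s_1\in S$ such that $Y_{s_1}$ contains $\{x_1,x_1'\}\times\Lambda$ for two distinct points of $X$. Let $B\subseteq S'$ be the affine space of forms with the same restriction to $\partial Z$ as $s_1$. The local system $G_2$ extends over $S'$, so it is constant on $B\cap S$. Set
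\[
T_2=\big\{(s,x,x')\in(B\cap S)\times\Conf_2(X):\ \{x,x'\}\times\Lambda\subset Y_s\big\}.
\]
For $e\gg0$, this is a dense open subset of an affine-space bundle over $\Conf_2(X)$. So $T_2$ is smooth and connected, and $x,x':T_2\to X$ are surjective on fundamental groups.

Restriction to $\{x\}\times\Lambda$ is a morphism of $\cD$-variations $R(E)|_{T_2}\to x^*E$. It kills $W_{-m-1}$, and the corresponding map for $\Q$ sends $\nu$ to $1$. It therefore induces a morphism of extensions $\lambda:E''|_{T_2}\to x^*E$. Likewise, we have $\lambda':E''|_{T_2}\to x'^*E$. By \eqref{c2},
\[
x^*c(E)\equiv\lambda(c_2),\qquad x'^*c(E)\equiv\lambda'(c_2)
\]
modulo regular classes.

As $G_2$ is constant on $T_2$, the restrictions of $\lambda$ and $\lambda'$ to it are constant maps into the constant subvariation $V^{\mathrm c}=H^0(X,V)$. The involution $x\leftrightarrow x'$ of $T_2$ fixes $s$ and exchanges them, so they are equal. Let $c_3$ be the common image of $c_2$ in $\K(V^{\mathrm c})$, formed on $T_2$.

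Restrict to a smooth curve $T\subset T_2$ on which $x'$ is constant and $x$ is not. There $x'^*E$ is constant, so $x'^*c(E)$ is regular. Then $c_3$ is regular by Lemma~\ref{regular}(1), and hence so is $x^*c(E)$.
\end{proof}

\section{Comparison with mixed Hodge modules}
\setcounter{thm}{-1}

\begin{notation}
We fix a holomorphic, quasi-unipotent theory $\cD$. By Lemma~\ref{formal}(2), the standard hearts $\cA_{\cD}(X)$ and $\cA_{\cM}(X)$ are full subcategories of $\HS(X)$. They are stable under kernels, cokernels, tensor products and pullbacks.
\end{notation}

\begin{motivation}
We have shown that $\cA_{\cD}\subseteq\cA_{\cM}$ for lisse objects on smooth varieties. It remains to compare gluing data and to pass to derived categories.
\end{motivation}

\begin{prop}\label{hearts}
For each variety $X$, we have $\cA_{\cD}(X)\subseteq\cA_{\cM}(X)$.
\end{prop}

\begin{proof}
Let $V$ be a $\cD$-variation on a smooth connected curve $T$. Its universal extension in $\cD$ is admissible. The connecting map of this extension, computed in $\cM$, is a morphism of mixed Hodge structures from the group $H^1(T,V)$ of $\cD$ to that of $\cM$. This map is the identity, so the two structures coincide.

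Let $c$ be a puncture, and shrink $T$ so that $T\cup c$ is affine. Then $(R^1j_*V)_c$ is a quotient of $H^1(T,V)$, so its two structures coincide. This applies to $V^\vee$ and $\Q$ as well. By \eqref{cup}, the two structures on $(R^0j_*V)_c$ coincide.

Now let $j:U\to X$ be a smooth dense open, $V$ a $\cD$-variation on $U$, and $x\in X$. For each point of the normalization above $x$, choose a curve through that point that meets $U$. The base change maps embed $(R^0j_*V)_x$ in the sum of the corresponding stalks on the normalizations of these curves. They are morphisms in both theories. So the Hodge sheaf $R^0j_*V$ is the same in $\cD$ and in $\cM$.

Finally, let $M\in\cA_{\cD}(X)$. Choose $U$ so that $V=j^*M$ is lisse, and let $i$ be the complement. In $\HS(X)$, we have
\[
M=\ker\big(R^0j_*V\oplus i_*i^*M\to i_*i^*R^0j_*V\big).
\]
All three terms on the right lie in $\cA_{\cM}(X)$, by the above and induction on the dimension. So does $M$.
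\end{proof}

\begin{thm}\label{embedding}
The space of morphisms $\cD\to\cM$ is contractible. The morphism is fully faithful and commutes with the six functors.
\end{thm}

\begin{proof}
Coefficient systems are Zariski sheaves and are insensitive to nilpotents, so we may construct morphisms on varieties; cf.\ \cite[Appendix~A]{TubachA}. There, $\cD=\Db(\cA_{\cD})$ by Corollary~\ref{derived}.

We use the universal property of the bounded derived $\infty$-category. Exact functors from $\Db(\cA)$ to a stable $\infty$-category are equivalent to functors from $\cA$ that preserve finite sums and carry short exact sequences to fiber sequences. This is natural in $\cA$ and compatible with biexact symmetric monoidal structures \cite[\S7.4]{BCKW}, \cite{NW}, \cite[\S3]{TubachA}.

A symmetric monoidal transformation $\Phi:\cD\to\cM$ compatible with $\omega$ is t-exact. Together with its compatibilities with $\omega$ and $\chi$, it is therefore the same as a family of exact tensor functors $\cA_{\cD}(X)\to\cA_{\cM}(X)$ that commute with pullbacks and lie over $\HS(X)$. Both sides are full subcategories of $\HS(X)$. The space of such families is thus empty or contractible, and it is nonempty by Proposition~\ref{hearts}.

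The exchange transformations for $p_\sharp$, $f_*$, $f_!$, $f^!$ and $\underline{\Hom}$ become invertible after applying the conservative functor $\omega$. So they are invertible, and $\Phi$ is a morphism of theories. It is fully faithful over the point because both functors $\chi$ are. The formula $\Hom(M,N)=\Hom(\one,\pi_*\underline{\Hom}(M,N))$ then gives full faithfulness in general, as in \cite{TubachB}.
\end{proof}

\begin{cor}\label{desiderata}
The image of $\cD$ in $\cM$ contains $\DHc$. It is stable under perverse truncation and under subquotients of mixed Hodge modules, and it satisfies Desiderata \textup{(1)} through \textup{(8)}. The space of morphisms between two holomorphic, quasi-unipotent theories is contractible if the image of the first lies in that of the second, and empty otherwise.
\end{cor}

\begin{proof}
The last assertion follows from Theorem~\ref{embedding}. By \cite{TubachB}, $\DHc(X)$ is the thick subcategory of $\cM(X)$ generated by the objects $p_\sharp\one(n)$, and these lie in $\cD(X)$. Stability under perverse truncation is Proposition~\ref{tstructure}.

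We show by induction on the support that the simple constituents of a perverse object $M$ of $\cD(X)$ lie in $\cD(X)$. Choose a nonempty smooth connected affine open subset $j:U\to X$ of the support on which $j^*M=V[\dim U]$ is lisse. The cokernel of ${}^pj_!j^*M\to M$ has smaller support. The simple constituents $P$ of $j^*M$ lie in $\cD(U)$ by Proposition~\ref{tstructure}. Each ${}^pj_!P$ is an extension, within $\cD(X)$, of the simple module $j_{!*}P$ by an object of smaller support. Right exactness of ${}^pj_!$ completes the induction. Subquotients of $M$ are iterated extensions of its constituents, so they lie in $\cD(X)$.

The theory $\cM$ satisfies the eight desiderata \cite{Saito90,TubachA}. By what we have just shown, $\cD(X)$ is generated by its pure objects of weight zero. So the weight structure of $\cM(X)$ restricts to it \cite[4.3.2]{Bondarko}. Desiderata (1), (5), (7) and (8) are then inherited from $\cM$. So is (6), since the realization of constructible motives takes values in $\DHc$.
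\end{proof}

\section{A theory that is not holomorphic}\label{sec:wild}
\setcounter{thm}{-1}

\begin{notation}
We fix the following:
\begin{itemize}
\item $X=\Gamma\backslash\mathfrak H$, where $\Gamma\subset\mathrm{SL}_2(\Q)$ is a torsion-free cocompact Fuchsian group \cite{Takeuchi};
\item $P_\tau$, for $\tau\in\mathfrak H$, the symmetric square of the Hodge structure of weight $-1$ on $\Q^2$ with $F^0$ spanned by $v=\tau e_1+e_2$;
\item $U$, the universal extension of $N=H^1(X,P)$ by $P$ in $\cM$; and
\item $\mathcal T\subseteq\MHS$, the smallest full subcategory that contains $N$ and the cohomology of all separated schemes and is stable under sums, tensor products, duals and subquotients.
\end{itemize}
The structure $N$ is pure of weight $-1$. By Eichler--Shimura theory, $F^1N$ is the nonzero space of modular forms of weight $4$ for $\Gamma$.
\end{notation}

\begin{motivation}
The desiderata do not notice an automorphism of $\MHS$ that fixes $\mathcal T$. We find one that moves a fiber of $U$ while fixing all but countably many others.
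\end{motivation}

\begin{lemma}\label{nongeom}
There are at most countably many $\tau$ with $U_\tau\in\mathcal T$.
\end{lemma}

\begin{proof}
Separated schemes fall into countably many algebraic families. Subquotients of mixed Hodge structures, and isomorphisms between them, are described by Hodge classes in tensor constructions. The locus of Hodge classes in an admissible integral variation is a countable union of algebraic varieties \cite{BPS}. There are thus countably many triples $(T,\lambda,U')$ with the following properties. The variety $T$ is smooth and connected, $\lambda:T\to Y=\Gamma(3)\backslash\mathfrak H$ is algebraic, and $U'$ is an admissible extension of $N$ by $\lambda^*P$. Each extension $U_\tau\in\mathcal T$ is isomorphic to a fiber of some $U'$ at a point above $\tau$.

Discarding countably many $\tau$, we may assume that each $\lambda$ is smooth. Cover $T$ by countably many small coordinate balls, and consider all lifts $\tau$ of $\lambda$ to $\mathfrak H$ on them. On each ball, there are countably many isomorphisms $U'\simeq\tau^*U$ of extensions of local systems. Each respects $F$ on a closed analytic subset. If the lemma fails, one of these subsets contains a disc on which $\tau$ is nonconstant.

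Fix $0\ne\xi\in F^1N$. As $F^1P=0$, it lifts uniquely to a section $\tilde\xi$ of $F^1\mathcal U'$. By transversality, $\nabla\tilde\xi=\varphi\otimes v^2$ for a $1$-form $\varphi$. Flatness gives $d\varphi=0$ and $\varphi\wedge d\tau=0$, so $\varphi=f(\tau)\,d\tau$. Restricting to the disc shows that $f$ is the modular form for $\Gamma$ attached to $\xi$.

By admissibility, $\nabla\tilde\xi$ is an algebraic section of $\Omega^1_T\otimes\lambda^*F^0\mathcal P$. The Kodaira--Spencer isomorphism $F^0\mathcal P\simeq\Omega^1_Y$, $v^2\mapsto d\tau$, is algebraic. Let $j$ be the modular invariant. Then $f\cdot(dj/d\tau)^{-2}$ is a rational function on $T$ that locally depends only on $j$, so it is algebraic over $\C(j)$. It is also meromorphic on $\mathfrak H$, and so its $\mathrm{SL}_2(\mathbb Z)$-orbit is finite. It follows that $f(\tau+n)=f(\tau)$ for some $n>0$.

The zero set of $f$ is infinite and discrete, so its stabilizer in $\mathrm{PSL}_2(\mathbb R)$ is discrete. This stabilizer is cocompact, since it contains $\Gamma$, and it contains a parabolic element. That is impossible.
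\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Write the Tannakian group of $\MHS$ as $G=G^{\mathrm{red}}\ltimes\exp\mathfrak u$. Since $\Ext^2_{\MHS}=0$, the pronilpotent Lie algebra $\mathfrak u$ is free on a $G^{\mathrm{red}}$-equivariant lift of $\mathfrak u^{\mathrm{ab}}$. Let $G_0$ be the normal subgroup acting trivially on $\mathcal T$, and put $\mathfrak k=\mathrm{Lie}(G_0)\cap\mathfrak u$. The action of $\mathfrak u$ on $U_\tau$ is an equivariant map $e_\tau:\mathfrak u^{\mathrm{ab}}\to\Hom(N,P_\tau)$.

Choose $\tau_0$ with $U_{\tau_0}\notin\mathcal T$. Then $G_0$ acts on $U_{\tau_0}$ through a nontrivial unipotent group. As $G_0/\exp\mathfrak k$ is proreductive, $e_{\tau_0}(\mathfrak k)\ne0$. Choose a simple subobject $R\subseteq e_{\tau_0}(\mathfrak k)$ and an equivariant section $s:R\to\mathfrak k$. The continuous equivariant maps $e':\mathfrak u^{\mathrm{ab}}\to R$ form the uncountable group $\Ext^1_{\MHS}(\Q,R)$, while $\End(R)$ is countable. So uncountably many $e'$ satisfy $e's=0$.

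For each such $e'$, the rule $g\mapsto g+se'(g)$ on free generators defines an automorphism of $\mathfrak u$. It extends to an automorphism of $G$ that fixes $G^{\mathrm{red}}$ and induces the identity on $G/G_0$. We obtain a tensor automorphism $\sigma$ of $\MHS$ that preserves underlying vector spaces and is the identity on $\mathcal T$. It replaces $e_\tau$ by $e_\tau+e_\tau se'$.

The structures $\sigma U_{\tau_0}$ are pairwise distinct, so only countably many of them are isomorphic to $U_{\tau_0}$. Fix $e'$ with $\sigma U_{\tau_0}\not\simeq U_{\tau_0}$. On the other hand, $\sigma U_\tau=U_\tau$ unless $R$ occurs in $\Hom(N,P_\tau)$. This happens for only countably many $\tau$: either $\tau$ has complex multiplication, or the simple structure $P_\tau$ occurs in $R\otimes N$.

Let $\cM^\sigma$ be $\cM$ with $\chi$ replaced by $\sigma\chi$. Only Desideratum (4) involves $\chi$, and it still holds because $\sigma$ fixes $\mathcal T$. Suppose that $\cM$ and $\cM^\sigma$ both map to a theory $\cD$. The two images of $U$ are lisse objects of $\cA_{\cD}(X)$ with the same local system. Their mixed Hodge structures agree at some point but not at $\tau_0$. This contradicts Lemma~\ref{formal}(2).
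\end{proof}

\end{document}
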